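# A Short Proof of Variance Reduction for Perturbed Underdamped Langevin Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duncan, Nüsken and Pavliotis proved that, for a Gaussian target and friction $\gamma>\sqrt2$, small matched skew-symmetric perturbations of the underdamped Langevin dynamics lower the asymptotic variance of quadratic observables. We give a short and elementary proof of this theorem. In a rotating frame the perturbation disappears, and the statement reduces to the signs of two integrals of a damped oscillation. The same observation shows that for $\gamma\ge\sqrt2$ the asymptotic variance of every square integrable observable is monotone in the size of the perturbation. It also yields the large perturbation limit and answers a conjecture of the same authors.

## 1 Introduction and Motivation

Many computations in Bayesian statistics and molecular simulation come down to an expectation $\pi(f)$ under a measure $\pi\propto e^{-V}$ on $\mathbb R^d$. A Langevin sampler estimates it by the time average
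$$\pi_T(f)=\frac1T\int_0^Tf(q_t)\,dt$$
along an ergodic diffusion. The variance of this estimator behaves like $2\sigma_f^2/T$, and one would like to choose the diffusion so that the *asymptotic variance* $\sigma_f^2$ is small.

For overdamped dynamics, a nonreversible drift that preserves $\pi$ can speed up convergence to equilibrium [HHS05, LNP13] and never increases the asymptotic variance [HNW15, DLP16]. Duncan, Nüsken and Pavliotis [DNP17] introduced the underdamped counterpart
$$
\begin{aligned}
dq_t&=M^{-1}p_t\,dt-\mu J_1\nabla V(q_t)\,dt,\\
dp_t&=-\nabla V(q_t)\,dt-\nu J_2M^{-1}p_t\,dt-\Gamma M^{-1}p_t\,dt+\sqrt{2\Gamma}\,dW_t,
\end{aligned}\tag{1}
$$
with $M,\Gamma$ symmetric positive definite and $J_1,J_2$ skew-symmetric. Here a perturbation can do harm. Their main result [DNP17, Theorem 3] concerns a Gaussian target, matched perturbations and friction $\gamma>\sqrt2$. It states that, for every quadratic observable satisfying a nondegeneracy condition, the asymptotic variance has a strict local maximum at $\mu=0$.

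The proof in [DNP17], the only one we know of, starts from the Poisson equation and computes the full Hessian of $\sigma_f^2$ in $(\mu,\nu)$. This takes six block Lyapunov equations, a Schur complement, and an inequality for a rational function of $\gamma$. The authors also find the limit $\mu\to\infty$ by a separate operator argument [DNP17, Theorem 5], and they conjecture that the main result extends to all of $L^2(\pi)$ [DNP17, Section 3].

The aim of this paper is to derive these results from one identity,
$$\mathbb E[q_tq_0^T]=c(t)\,e^{-\mu tJ},$$
where $c$ is the displacement of a scalar damped oscillator. The main theorem follows by differentiating twice under an integral sign. No matrix equation has to be solved, and the threshold $\sqrt2$ comes from $\int_0^\infty t^2c(t)\,dt=2\gamma(\gamma^2-2)$.

The ingredients have precedents. The identity is an integrated form of the commutation between the perturbation and the unperturbed generator. That commutation was observed in [DNP17, Section 4.3] and used there, together with Hermite polynomials, for large perturbations. The function $c$ and its power spectrum are classical [WU45]. Without the perturbation, asymptotic variances for Gaussian targets are computed in [SH21], through Hermite expansions, and in [CKLP23]. The overdamped Ornstein–Uhlenbeck process with a planar rotation is analysed explicitly in [DLP16] and [Xu26]. For general observables we also use Wintner's observation that convolution preserves symmetric unimodality [Win38].

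The paper is organized as follows. Section 2 fixes the setting and proves the identity. Section 3.1 proves the main theorem, using only Section 2 and the formula for Gaussian fourth moments. Section 3.2 treats arbitrary observables, and Section 3.3 arbitrary covariances. Section 4 lists open questions. The appendices contain the link with the Poisson equation and the estimates needed for the conjecture. No result of [DNP17] is used in the proofs.

## 2 The Perturbed Dynamics in a Rotating Frame

### 2.1 Setting and notation

Until Section 3.3 the target is $\pi=\mathcal N(0,I_d)$. We fix $\gamma>0$ and a skew-symmetric matrix $J$, and we take $M=I$, $\Gamma=\gamma I$, $J_1=J_2=J$ and $\nu=\mu$ in (1):
$$
\begin{aligned}
dq_t&=(p_t-\mu Jq_t)\,dt,\\
dp_t&=(-q_t-\mu Jp_t-\gamma p_t)\,dt+\sqrt{2\gamma}\,dW_t.
\end{aligned}\tag{2}
$$
For $X=(q,p)$ this has the form $dX_t=-BX_t\,dt+\sqrt{2Q}\,d\bar W_t$ with $Q=\operatorname{diag}(0,\gamma I)$ and $B+B^T=2Q$. Hence $\widehat\pi=\mathcal N(0,I_{2d})$ is invariant. We take $X_0\sim\widehat\pi$, so that $(X_t)$ is a centred stationary Gaussian process.

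The asymptotic variance of $f\in L^2(\pi)$ is given by the Green–Kubo formula
$$\sigma_f^2(\mu)=\lim_{T\to\infty}\frac T2\operatorname{Var}\pi_T(f)=\int_0^\infty\operatorname{Cov}\big(f(q_t),f(q_0)\big)\,dt.\tag{3}$$
The absolute convergence of the integral will be visible from the formulas below. The normalisation is that of [DNP17], where the same quantity is written in terms of the Poisson equation (see Appendix A).

### 2.2 The position autocorrelation

Let $c$ be the solution of
$$c''+\gamma c'+c=0,\qquad c(0)=1,\quad c'(0)=0.\tag{4}$$
Both roots of $z^2+\gamma z+1$ have negative real part, so $c$ and $c'$ decay exponentially.

**Lemma 1.** *For $t\ge0$ we have $\mathbb E[q_t\mid X_0]=e^{-\mu tJ}\big(c(t)q_0-c'(t)p_0\big)$. Consequently*
$$\mathbb E[q_tq_0^T]=c(t)\,e^{-\mu tJ}.\tag{5}$$

*Proof.* The conditional means of $q_t$ and $p_t$ solve (2) without the noise. Therefore $u=e^{\mu tJ}\,\mathbb E[q_t\mid X_0]$ and $v=e^{\mu tJ}\,\mathbb E[p_t\mid X_0]$ satisfy $u'=v$ and $v'=-u-\gamma v$. That is, $u''+\gamma u'+u=0$ with $u(0)=q_0$ and $u'(0)=p_0$. The scalar solutions with initial data $(1,0)$ and $(0,1)$ are $c$ and $-c'$, so $u=cq_0-c'p_0$. Multiplying by $q_0^T$ and taking expectations gives (5). ∎

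## 3 Variance Reduction for Gaussian Targets

### 3.1 Unit covariance – quadratic observables

We begin with the main theorem of [DNP17], to which we add a formula for the second derivative. We write $[J,K]=JK-KJ$, and $\|\cdot\|_F$ denotes the Frobenius norm.

**Theorem 1.** *Let $f(q)=q\cdot Kq+l\cdot q+C$ with $K$ symmetric, $l\in\mathbb R^d$ and $C\in\mathbb R$. For every $\gamma>0$ the function $\mu\mapsto\sigma_f^2(\mu)$ is smooth, $\partial_\mu\sigma_f^2|_{\mu=0}=0$, and*
$$\partial_\mu^2\sigma_f^2\big|_{\mu=0}=-2\gamma(\gamma^2-2)\,|Jl|^2-2\,\big\|[J,K]\big\|_F^2\int_0^\infty t^2c(t)^2\,dt.\tag{6}$$
*In particular, if $\gamma>\sqrt2$ and either $[J,K]\neq0$ or $l\notin\ker J$, then $\partial_\mu^2\sigma_f^2|_{\mu=0}<0$, and $\mu=0$ is a strict local maximum.*

*Proof.* For centred jointly Gaussian variables, third moments vanish and a fourth moment is the sum, over the three pairings, of products of covariances [Iss18]. With $G=\mathbb E[q_tq_0^T]$ this gives
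$$\operatorname{Cov}\big(f(q_t),f(q_0)\big)=l\cdot Gl+2\operatorname{Tr}(KGKG^T).$$
By (3) and (5),
$$\sigma_f^2(\mu)=\int_0^\infty\big[c(t)\,a(\mu t)+2c(t)^2\,b(\mu t)\big]\,dt,$$
where
$$a(s)=l\cdot e^{-sJ}l,\qquad b(s)=\operatorname{Tr}\big(Ke^{-sJ}Ke^{sJ}\big).$$
Since $e^{sJ}$ is orthogonal, $a$ and $b$ are even and each of their derivatives is bounded. Thus $\sigma_f^2$ is even and may be differentiated under the integral any number of times. Its first derivative at $0$ vanishes, and
$$\partial_\mu^2\sigma_f^2\big|_{\mu=0}=a''(0)\int_0^\infty t^2c(t)\,dt+2b''(0)\int_0^\infty t^2c(t)^2\,dt.$$
As $J$ is skew-symmetric and $[J,K]$ is symmetric,
$$a''(0)=l\cdot J^2l=-|Jl|^2,\qquad b''(0)=\operatorname{Tr}\big(K[J,[J,K]]\big)=-\big\|[J,K]\big\|_F^2.$$
Finally, taking the Laplace transform of (4) gives
$$\int_0^\infty e^{-zt}c(t)\,dt=\frac{z+\gamma}{z^2+\gamma z+1}=\gamma+(1-\gamma^2)z+\gamma(\gamma^2-2)z^2+O(z^3).\tag{7}$$
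Comparing the coefficients of $z^2$ shows that $\int_0^\infty t^2c(t)\,dt=2\gamma(\gamma^2-2)$. This proves (6). The integral that remains in (6) is strictly positive, and the last assertion follows. ∎

**Remark 1.** The threshold is sharp. If $K=0$ and $Jl\ne0$, then (6) vanishes at $\gamma=\sqrt2$ and is positive for smaller $\gamma$. On the other hand, if $Jl=0$ and $[J,K]\neq0$, then (6) is negative for every $\gamma>0$.

**Remark 2.** The value of the integral in (6) was not needed, but it provides a check. The Laplace transform of $c^2$ is
$$\frac{z^2+3\gamma z+2\gamma^2+2}{(z+\gamma)(z^2+2\gamma z+4)},$$
which gives $\int_0^\infty t^2c^2\,dt=\frac14(\gamma^3-\gamma+\gamma^{-1}+4\gamma^{-3})$. Since $\|[J,K]\|_F^2=2\operatorname{Tr}(JKJK)-2\operatorname{Tr}(J^2K^2)$, formula (6) agrees with the expressions along $\mu=\nu$ in [DNP17, Section 4.1].

### 3.2 Unit covariance – arbitrary observables

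Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\pi)$, and let $L_0^2(\pi)$ be the subspace of functions with mean zero. The rotations $U_sg=g\circ e^{-sJ}$ form an orthogonal group on $L^2(\pi)$ with generator $\mathcal A=-Jq\cdot\nabla$. Let $\Pi$ be the orthogonal projection onto $\ker\mathcal A$, the space of functions fixed by every $U_s$.

For the observable of Theorem 1 we have $\mathcal Af=q\cdot[J,K]q+Jl\cdot q$. The nondegeneracy condition there therefore says exactly that $f\neq\Pi f$.

**Theorem 2.** *Let $f\in L_0^2(\pi)$.*

*(a) For every $\gamma>0$,*
$$\lim_{\mu\to\infty}\sigma_f^2(\mu)=\sigma_{\Pi f}^2(0)\le\sigma_f^2(0).$$
*If $f=\Pi f$, then $\sigma_f^2$ does not depend on $\mu$.*

*(b) If $\gamma\ge\sqrt2$ and $f\ne\Pi f$, then $\sigma_f^2(\mu)$ is a strictly decreasing function of $|\mu|$.*

Part (a) is the large perturbation result of [DNP17]. Part (b) appears to be new, and shows that the local maximum in Theorem 1 is global.

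We use two standard facts about Hermite expansions [Jan97, Chapters 2–4]. Let $H_m$ be the space of polynomials on $\mathbb R^d$ of degree at most $m$ that are orthogonal to all polynomials of degree less than $m$. First, $L^2(\pi)=\bigoplus_{m\ge0}H_m$, and we write $g_m$ for the component of $g$ in $H_m$. Second, if $x,y\sim\pi$ are jointly Gaussian with $\mathbb E[xy^T]=\rho I$, then Mehler's formula states that
$$\mathbb E[g(x)h(y)]=\sum_{m\ge0}\rho^m\langle g_m,h_m\rangle,\qquad g,h\in L^2(\pi).\tag{8}$$

Each $U_s$ preserves degrees and inner products, so it preserves the finite-dimensional space $H_m$, on which $\mathcal A$ is skew-symmetric. Diagonalising $\mathcal A^2$ on each $H_m$ gives an orthonormal basis $(e_k)$ of $L_0^2(\pi)$ with $e_k\in H_{m_k}$, $m_k\ge1$, and $\mathcal A^2e_k=-\omega_k^2e_k$, $\omega_k\ge0$. Then
$$\tfrac12(U_s+U_{-s})e_k=\cos(\omega_ks)\,e_k,\tag{9}$$
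and $\Pi$ retains exactly the basis vectors with $\omega_k=0$.

**Proposition 1.** *Let $f\in L_0^2(\pi)$ and $w_k=\langle f,e_k\rangle^2$. Then*
$$\sigma_f^2(\mu)=\sum_kw_k\,\Phi_{m_k}(\mu\omega_k),\qquad\text{where}\quad\Phi_m(\xi)=\int_0^\infty c(t)^m\cos(\xi t)\,dt.\tag{10}$$

*Proof.* Put $x=e^{\mu tJ}q_t$ and $y=q_0$. Then $f(q_t)=(U_{\mu t}f)(x)$, and $\mathbb E[xy^T]=c(t)I$ by (5). In particular $|c|\le1$. Since $\langle U_sg,g\rangle=\langle U_{-s}g,g\rangle$, formulas (8) and (9) give
$$\operatorname{Cov}\big(f(q_t),f(q_0)\big)=\sum_{m\ge1}c(t)^m\langle U_{\mu t}f_m,f_m\rangle=\sum_kw_k\,c(t)^{m_k}\cos(\mu\omega_kt).$$
The $k$-th term is bounded by $w_k|c(t)|$, so we may integrate term by term. ∎

The functions $\Phi_m$ are smooth and even, and each has bounded derivatives. We set
$$\beta_m=-\Phi_m''(0)=\int_0^\infty t^2c(t)^m\,dt.$$

**Lemma 2.** *Let $m\ge1$. For every $\gamma>0$ we have $\Phi_m>0$. If $\gamma\ge\sqrt2$, then $\Phi_m'<0$ on $(0,\infty)$. If $\gamma>\sqrt2$, then also $\beta_m>0$.*

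*Proof.* The real part of the Laplace transform in (7) at $z=i\xi$ is
$$\Phi_1(\xi)=\frac{\gamma}{1+(\gamma^2-2)\xi^2+\xi^4},$$
from which all three claims follow for $m=1$.

The function $2\Phi_m$ is the Fourier transform of $c(|t|)^m$, and $\Phi_1$ is integrable. Hence $\Phi_{m+1}=\kappa\,\Phi_1*\Phi_m$ with a constant $\kappa>0$, and positivity follows by induction. Since $\Phi_1'$ is odd and integrable,
$$\Phi_{m+1}'(\xi)=\kappa\int_0^\infty\Phi_1'(\eta)\,\big[\Phi_m(\xi-\eta)-\Phi_m(\xi+\eta)\big]\,d\eta.$$
Let $\gamma\ge\sqrt2$ and suppose that $\Phi_m'<0$ on $(0,\infty)$. For $\xi,\eta>0$ we have $|\xi-\eta|<\xi+\eta$, so the bracket is positive and $\Phi_{m+1}'(\xi)<0$. Differentiating once more at $\xi=0$ gives
$$\beta_{m+1}=2\kappa\int_0^\infty\Phi_1'(\eta)\,\Phi_m'(\eta)\,d\eta>0.\qquad∎$$

*Proof of Theorem 2.* The terms of (10) with $\omega_k=0$ do not depend on $\mu$ and add up to $\sigma_{\Pi f}^2(0)$. Each of the other terms is nonnegative by Lemma 2, is at most $w_k\int_0^\infty|c|\,dt$, and tends to zero as $\mu\to\infty$ by the Riemann–Lebesgue lemma. Dominated convergence gives (a).

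If $f\neq\Pi f$, then $w_k\omega_k>0$ for some $k$. For $\gamma\ge\sqrt2$, Lemma 2 shows that every such term is strictly decreasing in $|\mu|$. The remaining terms are constant, which gives (b). ∎

The conjecture of [DNP17] is phrased in terms of derivatives at $\mu=0$. It holds, provided that the second derivative is allowed to equal $-\infty$.

**Theorem 3.** *Let $\gamma>\sqrt2$ and $f\in L_0^2(\pi)$ with $f\ne\Pi f$. Then $\sigma_f^2$ is continuously differentiable in $\mu$, $\partial_\mu\sigma_f^2|_{\mu=0}=0$, and*
$$\partial_\mu^2\sigma_f^2\big|_{\mu=0}:=\lim_{\mu\to0}\frac{\partial_\mu\sigma_f^2(\mu)}{\mu}=-\sum_{m\ge1}\beta_m\|\mathcal Af_m\|^2\in[-\infty,0).\tag{11}$$
*This value is finite if and only if $\sum_mm^{-3/2}\|\mathcal Af_m\|^2<\infty$. In particular it is finite when $f$ belongs to the Sobolev space $H^1(\pi)$.*

*Proof.* See Appendix B. ∎

**Example 1.** The value $-\infty$ does occur. Let $d=2$, let $J$ generate planar rotation at unit speed, and let $h_m\in H_m$ be $\operatorname{Re}(q_1+iq_2)^m$ normalised in $L^2(\pi)$. Then $\|\mathcal Ah_m\|=m$. The function $f=\sum_{m\ge1}m^{-3/4}h_m$ lies in $L_0^2(\pi)$, but $\sum_mm^{-3/2}\|\mathcal Af_m\|^2=\sum_mm^{-1}=\infty$.

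### 3.3 Arbitrary covariance

Let $V(q)=\frac12q\cdot Sq$ with $S$ symmetric positive definite. Following [DNP17, Section 4.5], we choose $M=S$, $\Gamma=\gamma S$, $J_2=SJ_1S$ and $\nu=\mu$ in (1).

**Corollary 1.** *With these choices, let $\gamma>\sqrt2$ and let $f$ be as in Theorem 1. If $SJ_1K\ne KJ_1S$ or $J_1l\ne0$, then $\partial_\mu\sigma_f^2|_{\mu=0}=0$ and $\partial_\mu^2\sigma_f^2|_{\mu=0}<0$. Moreover, Theorem 2 holds with $\Pi$ the projection onto the functions invariant under the flow $e^{-sJ_1S}$.*

*Proof.* The pair $(S^{1/2}q_t,S^{-1/2}p_t)$ solves (2) with $J=S^{1/2}J_1S^{1/2}$. The observable becomes $f\circ S^{-1/2}$, whose coefficients are $\widetilde K=S^{-1/2}KS^{-1/2}$ and $\widetilde l=S^{-1/2}l$. The claims follow from Theorems 1 and 2, because
$$[J,\widetilde K]=S^{-1/2}(SJ_1K-KJ_1S)S^{-1/2},\qquad J\widetilde l=S^{1/2}J_1l,\qquad S^{-1/2}e^{-sJ}S^{1/2}=e^{-sJ_1S}.\qquad∎$$

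## 4 Outlook and Future Work

For a Gaussian target, a matched perturbation acts as a rigid rotation. By (10), it moves the point at which a power spectrum is evaluated from $0$ to $\mu\omega_k$. The condition $\gamma\ge\sqrt2$ says precisely that the spectrum $\Phi_1$ of the oscillator has no resonance peak away from the origin.

When $\mu\ne\nu$ the rotating frame no longer removes the perturbation, so our argument does not give the full Hessian computed in [DNP17]. Nor does it apply to non-Gaussian potentials, for which that paper proves exponential convergence to equilibrium. It would be interesting to know whether some form of Theorem 2(b) survives for such potentials, and how much of the gain remains once the cost of discretising a fast rotation is counted.

## Appendix A The Poisson Equation

We check that (3) coincides with the expression for $\sigma_f^2$ used in [DNP17]. Let $(P_t)$ be the semigroup of (2) on $L^2(\widehat\pi)$, let $\mathcal L$ be its generator, and let $f\in L_0^2(\pi)$.

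Put $r=(c^2+c'^2)^{1/2}>0$. By Lemma 1, $\mathbb E[q_t\mid X_0]=r(t)y$ with $y\sim\pi$. The Gaussian vector $q_t-r(t)y$ is independent of $X_0$. Hence $\mathbb E[q_ty^T]=r(t)I$, and $P_tf(X_0)=g(y)$ for some $g\in L^2(\pi)$. By (8),
$$\|g\|^2=\mathbb E[f(q_t)g(y)]\le r(t)\,\|f\|\,\|g\|.$$
Thus $\|P_tf\|_{L^2(\widehat\pi)}\le r(t)\|f\|$ decays exponentially, and $\chi=\int_0^\infty P_tf\,dt$ converges in $L^2(\widehat\pi)$.

As $h\downarrow0$,
$$\frac{\chi-P_h\chi}{h}=\frac1h\int_0^hP_tf\,dt\longrightarrow f,$$
so $-\mathcal L\chi=f$. This is the only solution with mean zero, because $e^{-tB}\to0$ makes the process ergodic. Finally, $\langle\chi,f\rangle_{L^2(\widehat\pi)}=\int_0^\infty\langle P_tf,f\rangle_{L^2(\widehat\pi)}\,dt$, which is (3).

## Appendix B Proof of Theorem 3

**Lemma 3.** *For every $\gamma>0$ there is a constant $C_\gamma$ such that*
$$\int_0^\infty t^j|c(t)|^m\,dt\le C_\gamma\,m^{-(j+1)/2},\qquad j=1,2,\quad m\ge1.$$
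*Moreover, $m^{3/2}\beta_m\to\int_0^\infty s^2e^{-s^2/2}\,ds$ as $m\to\infty$.*

*Proof.* By (4), $c(t)=1-t^2/2+O(t^3)$ and $(c^2+c'^2)'=-2\gamma c'^2$. Hence $|c(t)|<1$ for all $t>0$. The function $(|c(t)|^{-1/2}-1)/t^2$ is therefore continuous from $(0,\infty)$ to $(0,\infty]$. It tends to $1/4$ as $t\to0$ and to $\infty$ as $t\to\infty$, so it is bounded below by some $\delta>0$. By Bernoulli's inequality,
$$|c(t)|^m\le(1+\delta t^2)^{-2m}\le(1+\delta mt^2)^{-2}.$$
The substitution $t=s/\sqrt m$ gives the bounds. Since $c(s/\sqrt m)^m\to e^{-s^2/2}$, dominated convergence gives the limit. ∎

*Proof of Theorem 3.* Let $\|J\|$ be the operator norm. The entries of $e^{\pm sJ}$ are linear combinations of exponentials $e^{i\theta s}$ with $|\theta|\le\|J\|$, and $e_k$ is a polynomial of degree $m_k$. Evaluating (9) at a point where $e_k\neq0$ therefore shows that $\omega_k\le m_k\|J\|$.

By Lemma 3 with $j=1$, we obtain $|\omega_k\Phi_{m_k}'(\xi)|\le C_\gamma\|J\|$ for all $k$ and $\xi$. The series (10) can thus be differentiated term by term, with uniform convergence. So $\sigma_f^2$ is continuously differentiable, and its derivative at $0$ vanishes because it is even. For $\mu\neq0$,
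$$-\frac{\partial_\mu\sigma_f^2(\mu)}{\mu}=\sum_kw_k\,\frac{-\omega_k\Phi_{m_k}'(\mu\omega_k)}{\mu}.$$

The $k$-th term is nonnegative by Lemma 2 and tends to $w_k\omega_k^2\beta_{m_k}$ as $\mu\to0$. By Lemma 3 with $j=2$, it is at most $C_\gamma w_k\omega_k^2m_k^{-3/2}$. Lemmas 2 and 3 also show that $m^{3/2}\beta_m$ stays between two positive constants, so each term is bounded by a fixed multiple of its limit.

We may therefore pass to the limit in the sum, by dominated convergence if $\sum_kw_k\omega_k^2\beta_{m_k}<\infty$ and by Fatou's lemma otherwise. Since
$$\sum_{k:\,m_k=m}w_k\omega_k^2=\|\mathcal Af_m\|^2,$$
this proves the formula in (11) and the criterion for finiteness. The sum is strictly positive because $f\ne\Pi f$ and every $\beta_m$ is positive.

Finally, $\|\mathcal Af_m\|\le m\|J\|\,\|f_m\|$. For $f\in H^1(\pi)$ this gives
$$\sum_mm^{-3/2}\|\mathcal Af_m\|^2\le\|J\|^2\sum_mm\|f_m\|^2=\|J\|^2\,\|\nabla f\|^2<\infty.\qquad∎$$
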